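\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtw}{\mathrm{dtw}}
\newcommand{\dF}{d_{\mathrm{F}}}
\newcommand{\ddF}{d_{\mathrm{dF}}}

\title{Central Trajectories without a Common Clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cluster of trajectories is commonly replaced by one representative. When the entities move simultaneously, a most central representative can be found in polynomial time. We study entities that follow a similar route at different times and speeds, so that trajectories are compared by dynamic time warping or by the Fr\'echet distance. Exact computation is known to be NP-hard here, and we ask how well the optimum can be approximated.

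We first consider dynamic time warping in $\R^1$. For inputs of size $N$, the barycenter cannot be approximated in polynomial time within any constant unless $\mathrm{P}=\mathrm{NP}$, within $2^{\log^{1-\eps}N}$ unless NP has quasi-polynomial algorithms, or within $N^{c/\log\log N}$, for some $c>0$, unless the Exponential Time Hypothesis fails. The main step is to prove the same bounds for the shortest common supersequence problem, improving the $\log^{\delta}N$ bound of Jiang and Li from 1995. We then consider the Fr\'echet distance in $\R^2$. Picking the best input trajectory is a $2$-approximation, and we show that every smaller factor is NP-hard. With a bound on the number of vertices and arbitrary dimension, the threshold for the discrete Fr\'echet distance is $3$.
\end{abstract}

\section{Introduction}

Movement data is usually too large to inspect one trajectory at a time. A standard remedy is to group similar trajectories and to keep a single curve for each group. This curve is what gets drawn, stored, and passed on to later analysis. It also acts as the cluster center in algorithms of the $k$-means type, which recompute it in every round. We would therefore like to find, efficiently, a curve that is provably close to the members of a given group.

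\paragraph{Representative trajectories.}
The cheapest representative is a member of the group. Van Kreveld, L\"offler, and Staals~\cite{KLS} point out that every member may have quirks that the others do not share, and they ask for something better. They distinguish two situations. In the first the entities travel together, and their positions can be compared at equal times. For this case they define a \emph{central trajectory}, which moves along the input, makes only short jumps, and stays as close as possible to the farthest entity. For $n$ trajectories with $\tau$ edges in any fixed dimension, they compute it in $O(\tau n^3)$ time. In the second situation the entities share a route but not a schedule, and the time stamps cannot be used to compare them.

\paragraph{Central trajectories without a clock.}
This paper is about the second situation. The three notions of centrality discussed in~\cite{KLS} still make sense: we can minimize the sum of the distances to the entities, the sum of the squared distances, or the largest distance. However, each distance now involves a choice of alignment. The two usual measures are dynamic time warping, which adds up the deviations along an alignment, and the Fr\'echet distance, which takes their maximum. The minimizer of the sum of squared dynamic time warping distances is known as the \emph{barycenter}. It is widely used for averaging time series, and is normally computed by a local search heuristic~\cite{PKG}.

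We show that little can be guaranteed in this setting. Under the Fr\'echet distance, no efficient algorithm has a better guarantee than picking a member of the group. Under dynamic time warping, every efficient algorithm is off by an almost polynomial factor on some inputs. Both statements rest on standard complexity assumptions.

\paragraph{Related work.}
Buchin et al.~\cite{median} define a median of a set of curves from their geometry and topology. Ahn et al.~\cite{middle} assemble a representative from input vertices. Har-Peled and Raichel~\cite{HR} study means under the Fr\'echet distance, and Brill et al.~\cite{Brill} compute exact barycenters. The running times of the last three approaches are exponential in the number of curves. Good approximations are known when the representative has a constant number of vertices~\cite{DKS,BDR,CH,restricted}.

Bulteau, Froese, and Niedermeier~\cite{BFN} prove that computing a barycenter is NP-hard. Buchin, Driemel, and Struijs~\cite{BDS} extend this to other exponents and to the sum of Fr\'echet distances. These results concern exact solutions. To our knowledge, even an approximation scheme had not been ruled out for any of these sums.

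More is known for the largest Fr\'echet distance. For representatives with a given number of vertices, Buchin et al.~\cite{center} give a $3$-approximation. They prove hardness below $2$ (discrete distance) and $1.5$ (continuous distance) in $\R^1$, and below roughly $2.598$ and $2.25$ in $\R^2$. Their construction in $\R^1$ carries over to representatives with any number of vertices, so the discrete case of our Theorem~\ref{thm:frechet} for the largest distance is theirs.

The reductions in~\cite{center,BDS} start from the shortest common supersequence problem, and so do ours. Jiang and Li~\cite{JL} show that this problem has no constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$, and no $\log^\delta N$-approximation, for some $\delta>0$, unless NP has quasi-polynomial algorithms. We know of no stronger bound. They amplify a constant gap by a product of instances, in which the number of strings grows very quickly. We keep only a small part of such a product. Sparsifying a product is an idea that Berman and Schnitger~\cite{BS} used for independent sets, and our sample is the pairwise independent one of Chor and Goldreich~\cite{CG}.

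\paragraph{Problem description.}
We are given a collection $\X$ of $n$ entities, possibly with repetitions. The trajectory of each is a sequence of $\tau$ vertices in $\R^d$, and we write $N=n\tau d$. A \emph{coupling} of trajectories $\sigma=(\sigma_1,\dots,\sigma_a)$ and $\psi=(\psi_1,\dots,\psi_b)$ is a sequence of index pairs from $(1,1)$ to $(a,b)$, in which every step increases one or both indices by one. For a fixed integer $p\ge1$, the \emph{dynamic time warping distance} and the \emph{discrete Fr\'echet distance} are
\[
\dtw_p(\sigma,\psi)=\min_C\Big(\sum_{(i,j)\in C}\|\sigma_i-\psi_j\|^p\Big)^{1/p},
\qquad
\ddF(\sigma,\psi)=\min_C\max_{(i,j)\in C}\|\sigma_i-\psi_j\|,
\]
where $C$ ranges over all couplings. The \emph{continuous Fr\'echet distance} $\dF$ is defined like $\ddF$, with couplings replaced by simultaneous continuous monotone traversals of the two polygonal curves. We have $\dF\le\ddF\le\dtw_p$, and both Fr\'echet distances satisfy the triangle inequality.

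Let $\mathrm{dist}$ be one of these distances, and fix $q\in[1,\infty]$. We look for a trajectory $z$, with any number of vertices, that minimizes
\[
D_q(z)=\Big(\frac1n\sum_{\sigma\in\X}\mathrm{dist}(\sigma,z)^q\Big)^{1/q},
\]
where $D_\infty(z)$ is the largest distance. We call it a \emph{central trajectory} as well. The barycenter is the case $\mathrm{dist}=\dtw_2$ and $q=2$. Picking a member of the group gives the following well-known guarantee.

\begin{observation}\label{obs:pick}
The best trajectory in $\X$ is a $2$-approximation under $\dF$ and $\ddF$, and a $2(2\tau)^{1/p}$-approximation under $\dtw_p$.
\end{observation}

\begin{proof}
Take any $z$, and let $\psi\in\X$ be closest to it. For a Fr\'echet distance, every $\sigma\in\X$ satisfies $\mathrm{dist}(\sigma,\psi)\le2\,\mathrm{dist}(\sigma,z)$. A coupling of $\sigma$ and $\psi$ has fewer than $2\tau$ pairs, so for dynamic time warping we get $\dtw_p(\sigma,\psi)\le(2\tau)^{1/p}(\ddF(\sigma,z)+\ddF(z,\psi))\le2(2\tau)^{1/p}\dtw_p(\sigma,z)$.
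\end{proof}

We treat all values of $q$ at once. A reduction has \emph{gap} $g$ if it produces a collection $\X$ and a number $u$ such that
\begin{itemize}
\item for a yes-instance, some trajectory $z$ has $D_\infty(z)\le u$, and
\item for a no-instance, every trajectory $z$ has $D_1(z)\ge gu$.
\end{itemize}
We have $D_1\le D_q\le D_\infty$, and $D_1$ can be evaluated to any fixed relative precision in polynomial time. So for every $q$, an approximation algorithm whose factor is bounded away from $g$ from below tells the two cases apart.

\paragraph{Outline and results.}
In Section~\ref{sec:line} we consider dynamic time warping in $\R^1$. We show that the shortest common supersequence problem is hard to approximate within almost polynomial factors, up to $N^{c/\log\log N}$, and that the same holds for central trajectories (Theorems~\ref{thm:scs} and~\ref{thm:dtw}). In Section~\ref{sec:plane} we show that in $\R^2$ the factor $2$ of Observation~\ref{obs:pick} is optimal, for both Fr\'echet distances and every $q$ (Theorem~\ref{thm:frechet}). In Section~\ref{sec:ext} we bound the number of vertices of the representative, which raises the hardness to $3$ in arbitrary dimension (Theorem~\ref{thm:three}), and we list the cases that remain open.

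\section{Entities moving in $\R^1$}\label{sec:line}

A string $w$ \emph{contains} a string $y$ if $y$ can be obtained from $w$ by deleting letters. A \emph{common supersequence} of a list of strings is a string that contains all of them. We first construct lists for which the length of a shortest common supersequence is very hard to estimate. We then turn these lists into trajectories.

\subsection{Supersequences}

We use the following sample, here and in Section~\ref{sec:plane}.

\begin{lemma}\label{lem:sample}
Let $t$ be a prime and let $m\le t$. In time polynomial in $t$ we can compute a list of $t^2$ vectors $(a_0,\dots,a_{t-1})$, with entries in $\{0,\dots,m-1\}$, that has the following property. For every nonempty set $I$ of coordinates, and every choice of values $b_c\in\{0,\dots,m-1\}$ for $c\in I$, at most a fraction $2m/|I|$ of the vectors satisfy $a_c\ne b_c$ for all $c\in I$.
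\end{lemma}

\begin{proof}
For each pair $\alpha,\beta\in\{0,\dots,t-1\}$, take the vector with $a_c=((\alpha+\beta c)\bmod t)\bmod m$. The entries of a random vector from this list are pairwise independent, and each takes any given value with probability at least $\lfloor t/m\rfloor/t\ge1/(2m)$. Let $Z$ count the $c\in I$ with $a_c=b_c$. Then $\mathrm{Var}[Z]\le\mathrm{E}[Z]$, and Chebyshev's inequality gives $\Pr[Z=0]\le1/\mathrm{E}[Z]\le2m/|I|$.
\end{proof}

For the rest of this section, let $\varphi$ be a 3-CNF formula of size $\nu$, and let $k$ be an integer with $1\le k\le\nu$. We start with a small gap, which comes from the standard reduction from vertex cover.

\begin{lemma}\label{lem:base}
In polynomial time we can compute an integer $K_0$ and a set $X$ of strings, each consisting of two different letters, such that the following holds. If $\varphi$ is satisfiable, then $X$ has a common supersequence of length $K_0$. Otherwise, every common supersequence is longer than $1.02K_0$.
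\end{lemma}

\begin{proof}
By H\aa stad's theorem~\cite{Hastad}, we can transform $\varphi$ in polynomial time into a formula with $\mu$ clauses of three literals each, with the following property. It is satisfiable if $\varphi$ is, and otherwise every assignment satisfies fewer than $0.9\mu$ clauses. Form a graph on the $3\mu$ occurrences of literals, joining two of them if they lie in the same clause or are complementary. The size $\alpha$ of a largest independent set equals the largest number of clauses that can be satisfied together.

Let $X$ consist of the strings $uv$ and $vu$ for every edge $\{u,v\}$. A common supersequence uses every vertex, and the vertices that it uses only once are independent. So its length is at least $6\mu-\alpha$. Conversely, list the vertices outside a largest independent set, then those inside it, and then those outside it again. This is a common supersequence of length $6\mu-\alpha$. The lemma follows with $K_0=5\mu$.
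\end{proof}

In the unsatisfiable case, a short string may still contain all but one of the strings in $X$. The next step makes it miss nearly all strings, at the price of half the gap.

\begin{lemma}\label{lem:robust}
In $\nu^{O(k)}$ time we can compute an integer $K=\nu^{O(1)}$ and a list $Y$ of strings over an alphabet $\Gamma$ of size $\nu^{O(1)}$. The strings have equal length, and none of them repeats a letter. With $T=\lfloor1.01K\rfloor+1$, the following holds.
\begin{itemize}
\item If $\varphi$ is satisfiable, then $Y$ has a common supersequence of length $K$.
\item Otherwise, every string of length less than $T$ contains at most a fraction $\frac12T^{-2k}$ of the strings in $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Number the strings in $X$ from $0$ to $m-1$. Let $r=3000k$, and let $t$ be the smallest prime that is at least $\max\{(408m)^2,\,2K_0,\,r\}$. The alphabet $\Gamma$ consists of $rt$ disjoint copies of the alphabet of $X$, arranged in $r$ groups of $t$ copies.

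To form a string of $Y$, choose for each group one vector $a$ from Lemma~\ref{lem:sample}. In copy $c$ of that group, write string number $a_c$ of $X$. Then concatenate these $rt$ strings in a fixed order of the copies. We include all $t^{2r}=\nu^{O(k)}$ choices in $Y$, and set $K=rtK_0$. If $\varphi$ is satisfiable, we obtain a common supersequence of length $K$ by writing one for $X$ in every copy.

Suppose that $\varphi$ is not satisfiable, and let $|w|\le1.01K$. Call a copy \emph{short} if $w$ has at most $1.02K_0$ letters from it. At most $rt\cdot1.01/1.02$ copies are not short, so at least $rt/102$ are short. It follows that at least $r/204$ groups have at least $t/204$ short copies each.

By Lemma~\ref{lem:base}, each short copy $c$ has a string $b_c$ of $X$ that $w$ does not contain in the letters of that copy. If $w$ contains $y\in Y$, then $y$ avoids all these strings. For a random $y$ and one of the above groups, Lemma~\ref{lem:sample} bounds the probability of this by $408m/t\le t^{-1/2}$. The groups are independent, so $w$ contains $y$ with probability at most $t^{-r/408}\le t^{-7k}$. Finally, $T\le2K\le t^3$, and hence $t^{-7k}\le\frac12T^{-2k}$.
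\end{proof}

We now raise the gap to the $k$-th power. For a string $y=y_1\cdots y_L$ over $\Gamma$, let $y^{\otimes j}$ be the string over $\Gamma^j$ that lists the tuples $(y_{i_1},\dots,y_{i_j})$ in lexicographic order of $(i_1,\dots,i_j)$. Thus $y^{\otimes0}$ has a single letter, the empty tuple. We get $y^{\otimes j}$ from $y^{\otimes(j-1)}$ by replacing every letter $a$ by the \emph{block} $(a,y_1)\cdots(a,y_L)$.

Note that we substitute the same string $y$ everywhere, so taking powers does not increase the number of strings. The next lemma shows that this is enough. The point is that a short supersequence can be thinned out, level by level, in a way that does not depend on $y$.

\begin{lemma}\label{lem:power}
Let $T\ge2$, and suppose that every string of length less than $T$ contains at most a fraction $\eta$ of the strings in $Y$. Then every string $w$ of length less than $T^k$ contains $y^{\otimes k}$ for at most a fraction $2T^k\eta$ of the strings $y\in Y$.
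\end{lemma}

\begin{proof}
We may assume that $w$ is a string over $\Gamma^k$. We define strings $w_j$ over $\Gamma^j$, starting from $w_k=w$. For $a\in\Gamma^{j-1}$, the \emph{class} of $a$ is the subsequence of $w_j$ formed by all letters whose first $j-1$ coordinates equal $a$. To obtain $w_{j-1}$, keep in every class the members number $T,2T,3T,\dots$, drop their last coordinate, and delete all other letters. Then $|w_{j-1}|\le|w_j|/T$. In particular, $w_0$ is empty.

Each position in one of the strings $w_1,\dots,w_k$ defines a \emph{window}. Take the letter at that position and the next $T-2$ members of its class, as far as they exist, and read off their last coordinates. A window is a string over $\Gamma$ of length less than $T$, and there are $\sum_j|w_j|<2T^k$ windows. So at most a fraction $2T^k\eta$ of the strings in $Y$ are contained in a window.

Let $y$ be contained in no window. We claim that if $w_j$ contains $y^{\otimes j}$, then $w_{j-1}$ contains $y^{\otimes(j-1)}$. Fix an embedding of $y^{\otimes j}$ in $w_j$, and consider a block that replaces a letter $a$. All its letters are mapped into the class of $a$. From the image of its first letter to that of its last there are at least $T$ consecutive members of this class, since otherwise $y$ would be contained in a window. One of these members is kept, and becomes a letter $a$ of $w_{j-1}$. Different blocks occupy disjoint intervals of $w_j$, in the right order, so the claim follows.

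If $w$ contained $y^{\otimes k}$, then by the claim the empty string $w_0$ would contain $y^{\otimes0}$. This is impossible.
\end{proof}

\begin{lemma}\label{lem:gap}
In $\nu^{O(k)}$ time we can compute an integer $A=\nu^{O(k)}$ and a list $S$ of strings of equal length, none of which repeats a letter, such that the following holds.
\begin{itemize}
\item If $\varphi$ is satisfiable, then $S$ has a common supersequence of length $A$.
\item Otherwise, every string of length at most $1.01^kA$ contains at most a fraction $2^{-k}$ of the strings in $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ consist of the strings $y^{\otimes k}$ for $y\in Y$, and let $A=K^k$. If $w$ contains $y$, then $w^{\otimes k}$ contains $y^{\otimes k}$. This gives the first statement. We have $1.01^kA<T^k$, so in the second case Lemmas~\ref{lem:robust} and~\ref{lem:power} bound the fraction by $T^{-k}\le2^{-k}$.
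\end{proof}

It remains to choose $k$. The Exponential Time Hypothesis~\cite{IPZ} states that 3-SAT cannot be solved in time subexponential in the number of variables. By the sparsification lemma~\cite{IPZ}, it also excludes a running time of $2^{O(\sqrt\nu\log\nu)}$. We conclude:

\begin{theorem}\label{thm:scs}
No polynomial-time algorithm approximates the length of a shortest common supersequence of strings of total length $N$
\begin{itemize}
\item[(i)] within a constant factor, unless $\mathrm{P}=\mathrm{NP}$;
\item[(ii)] within $2^{\log^{1-\eps}N}$, for any fixed $\eps\in(0,1)$, unless NP has deterministic quasi-polynomial algorithms;
\item[(iii)] within $N^{c/\log\log N}$, for a certain constant $c>0$, unless the Exponential Time Hypothesis fails.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:gap} gives a ratio of $2^{\Omega(k)}$ between the two cases, in time and size at most $\nu^{Ck}$ for a constant $C$. For (i), which is the result of Jiang and Li~\cite{JL}, let $k$ be a large constant. For (ii), let $k=\lceil\log^{1/\eps}\nu\rceil$. The reduction then takes quasi-polynomial time, and $\log^{1-\eps}N\le(Ck\log\nu)^{1-\eps}=o(k)$. For (iii), let $k=\lceil\sqrt\nu\,\rceil$. The reduction then takes $2^{O(\sqrt\nu\log\nu)}$ time. The function $N^{c/\log\log N}$ is eventually increasing, and at $N=\nu^{Ck}$ it is at most $2^{2cCk}$. For small $c$ this is far below the ratio.
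\end{proof}

\subsection{Dynamic time warping}

We use two kinds of entities. Those of the first kind spell out the strings, and linger at each letter for so long that a central trajectory has to visit it. Those of the second kind never leave the origin, and make the central trajectory pay for every letter that it visits.

Take $S$ and $A$ from Lemma~\ref{lem:gap}. Let $s=|S|$, let $Q$ be the number of letters, and identify the letters with the points $1+i/Q$, for $i=1,\dots,Q$. Set
\[
B=\lceil1.01^kA\rceil\qquad\text{and}\qquad W=B\,(sQ)^p .
\]
For each $y\in S$, the trajectory $\sigma_y$ starts with the vertex $0$, followed by a \emph{run} of $W$ equal vertices for each letter of $y$. We add $s$ \emph{stationary} trajectories of the same length, all of whose vertices are $0$. The resulting collection has size $\nu^{O(k)}$.

\begin{lemma}\label{lem:dtwyes}
If $\varphi$ is satisfiable, then some trajectory $z$ has $D_\infty(z)\le2A^{1/p}$.
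\end{lemma}

\begin{proof}
Let $w$ be a shortest common supersequence of $S$, and let $z$ consist of the vertex $0$ followed by the letters of $w$. For a stationary trajectory, couple all its vertices to the first vertex of $z$, and its last vertex also to the rest of $z$. For $\sigma_y$, fix an embedding of $y$ in $w$. Couple the two initial zeros, and couple each run to the image of its letter. Couple every remaining vertex of $z$ to the last vertex of the preceding run, or to the initial zero if there is no such run. In both cases at most $A$ pairs have a nonzero distance, and each of these distances is at most $2$.
\end{proof}

\begin{lemma}\label{lem:dtwno}
If $\varphi$ is not satisfiable, then every trajectory $z$ has $D_1(z)\ge B^{1/p}/4$.
\end{lemma}

\begin{proof}
Fix an optimal coupling of $z$ with each $\sigma_y$. Suppose first that some run of some $\sigma_y$ is coupled only to vertices at distance at least $1/(2Q)$. Then $\dtw_p(\sigma_y,z)\ge W^{1/p}/(2Q)=sB^{1/p}/2$. There are $2s$ entities, so $D_1(z)\ge B^{1/p}/4$.

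Otherwise, every run is coupled to some vertex at distance less than $1/(2Q)$ from its letter. A vertex of $z$ is this close to at most one letter. Replace all such vertices by their letters and delete the others, to obtain a string $w$. Couplings are monotone and the letters of $y$ are distinct, so $w$ contains every $y\in S$. By Lemma~\ref{lem:gap} we have $|w|\ge B$. Hence at least $B$ vertices of $z$ exceed $1$, and $z$ has distance at least $B^{1/p}$ to each stationary trajectory. This gives $D_1(z)\ge B^{1/p}/2$.
\end{proof}

Our reduction thus has gap $1.01^{k/p}/8$, and it runs in $\nu^{O(k)}$ time. With $k$ chosen as in the proof of Theorem~\ref{thm:scs}, we obtain:

\begin{theorem}\label{thm:dtw}
Fix an integer $p\ge1$ and $q\in[1,\infty]$. Given trajectories in $\R^1$ with $N$ vertices in total, no polynomial-time algorithm approximates a central trajectory under $\dtw_p$
\begin{itemize}
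\item[(i)] within a constant factor, unless $\mathrm{P}=\mathrm{NP}$;
\item[(ii)] within $2^{\log^{1-\eps}N}$, for any fixed $\eps\in(0,1)$, unless NP has deterministic quasi-polynomial algorithms;
\item[(iii)] within $N^{c/\log\log N}$, for a certain constant $c=c(p)>0$, unless the Exponential Time Hypothesis fails.
\end{itemize}
In particular, these bounds hold for the barycenter.
\end{theorem}

\section{Entities moving in $\R^2$}\label{sec:plane}

We now turn to the Fr\'echet distance. Lingering has no effect on this distance, and a stationary entity does not notice how often a location is visited. So we need another way to count the letters of a supersequence. We follow the scheme of Buchin et al.~\cite{center}: letters lie at distance $3$ from the origin, padding lies at distance $1$, the intended center uses distance $2$, and two extra curves do the counting. On the line these extra curves have to pass through the origin, which weakens the gap for the continuous distance. We avoid this by letting the letters wind around the origin. We then use Lemma~\ref{lem:sample} to pass from the farthest entity to almost all entities.

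\subsection{Construction}

A \emph{shape} is a nonempty sequence of unit vectors. For a shape $\beta$, we call $\beta$ itself a \emph{small block}, and its scaled copy $3\beta$ a \emph{large block}, of that shape. The following holds in any dimension.

\begin{observation}\label{obs:blocks}
Let $\sigma$ be a concatenation of blocks in which the first and last block are small and no two large blocks are consecutive. Let $z=(0,2\beta_1,0,2\beta_2,\dots,0,2\beta_j,0)$. Suppose that $\beta_1,\dots,\beta_j$ can be assigned, in order, to distinct blocks of $\sigma$ of the same shapes, such that every large block is used. Then $\ddF(\sigma,z)\le1$.
\end{observation}

\begin{proof}
Couple $2\beta_i$ to its block, vertex by vertex. The unused blocks are small, and we couple them to the zero at the corresponding place in $z$. A zero that is still uncoupled falls between two consecutive blocks of $\sigma$, or at an end of $\sigma$. So it is next to a small block, and we couple it to the adjacent end vertex of that block. All coupled vertices are at distance $1$.
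\end{proof}

It is NP-complete to decide whether a set of strings over $\{+,-\}$ has a common supersequence of length at most $K$~\cite{RU}. We may assume that $K$ is positive and at most the total length of the strings. By trying all ways to write $K=K_++K_-$, it suffices to decide whether there is a common supersequence \emph{within budget}, that is, with at most $K_+$ plus signs and at most $K_-$ minus signs.

Fix a rational $\rho\in(0,1)$. Let $P$ be a convex polygon that contains the disk of radius $\rho$ around the origin, and whose vertices are rational points on the unit circle, including $(1,0)$. Let $R=2K+3$. The shape $\beta^+$ lists the vertices of $P$ on a walk that starts and ends at $(1,0)$ and goes around $P$ counterclockwise $R$ times. The shape $\beta^-$ is its reverse. We define the following \emph{base curves}, where exponents denote repetition.
\begin{itemize}
\item For each input string $x_1\cdots x_L$, the curve $H,\,3\beta^{x_1},\,H,\,\dots,\,H,\,3\beta^{x_L},\,H$, where $H=(\beta^+\beta^-)^K$.
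\item The \emph{plus counter} $\big((\beta^-)^K\beta^+\big)^{K_+}(\beta^-)^K$.
\item The \emph{minus counter} $\big((\beta^+)^K\beta^-\big)^{K_-}(\beta^+)^K$.
\end{itemize}
All base curves start and end at $(1,0)$. Number them from $0$ to $m-1$, and let $t$ be the smallest prime that is at least $2m/(1-\rho)$. We use $t$ \emph{sites}, where site $c$ is the point $(0,20c)$.

Every vector $a$ of Lemma~\ref{lem:sample} gives one trajectory of $\X$. It is the concatenation, for $c=0,\dots,t-1$, of base curve $a_c$ translated by $(0,20c)$. The edges that connect consecutive sites lie on the vertical line $x=1$. We repeat final vertices to make all trajectories equally long, which does not affect Fr\'echet distances.

\subsection{Analysis}

\begin{lemma}\label{lem:fyes}
If there is a common supersequence within budget, then some trajectory $z$ has $\ddF(\sigma,z)\le1$ for all $\sigma\in\X$.
\end{lemma}

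\begin{proof}
Let $w_1\cdots w_j$ be such a supersequence, and let $z_0=(0,2\beta^{w_1},0,\dots,2\beta^{w_j},0)$. We apply Observation~\ref{obs:blocks} to each base curve. For the curve of a string, an embedding of that string in $w$ tells us which shapes go to the large blocks. The at most $K$ other shapes fit into the copies of $H$. For the plus counter, the $i$-th plus sign goes to the $i$-th block $\beta^+$, and the minus signs fit into the stretches $(\beta^-)^K$. The minus counter is symmetric. So $z_0$ is within distance $1$ of every base curve, and we let $z$ be the concatenation of its translates to the $t$ sites.
\end{proof}

For any trajectory $z$, let $\X_z$ consist of the $\sigma\in\X$ with $\dF(\sigma,z)<2\rho$.

\begin{lemma}\label{lem:turns}
Suppose that there is a site at which every base curve is used by some member of $\X_z$. Then there is a common supersequence within budget.
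\end{lemma}

\begin{proof}
Translate the site to the origin. For each base curve, choose a member of $\X_z$ that uses it at this site, together with a simultaneous traversal of that member and $z$ in which the two points stay at distance less than $2\rho$. For a moving point that avoids the origin, its \emph{winding} is the net change of its polar angle, divided by $2\pi$. We need two facts.
\begin{itemize}
\item[(a)] If one point has norm greater than $\rho$, another has norm at least $\rho$, and they lie on opposite rays from the origin, then their distance exceeds $2\rho$.
\item[(b)] If two moving points avoid the origin and are never on opposite rays, then their windings differ by less than $1$.
\end{itemize}

While a large block at this site is traversed, $z$ runs through a closed interval of its parameter. We call this a \emph{plus interval} or a \emph{minus interval}, according to the shape of the block. Points on a large block have norm between $3\rho$ and $3$. So on each of these intervals, $z$ has norm greater than $\rho$ and less than $5$. By (a) and (b), the winding of $z$ on a plus interval exceeds $R-1$.

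The intervals that belong to one string occur in the order of its letters, and they are pairwise disjoint. Indeed, if two consecutive ones shared a parameter, then a single point of norm greater than $\rho$ would be matched to an entire copy of $H$. This copy meets the opposite ray, contradicting (a).

Now consider the chosen trajectory $\sigma$ that uses the plus counter. While $z$ runs through a plus interval, $\sigma$ stays within distance $7$ of the origin. So it is on the counter or on one of the two adjacent connecting edges, and all points there have norm at least $\rho$. By (a) and (b), its winding during this time exceeds $R-2$. Disjoint plus intervals correspond to non-overlapping parts of $\sigma$. The total counterclockwise motion available to these parts is $K_+R$ turns on the counter, and less than a quarter turn on each connecting edge. Since
\[
(K_++1)(R-2)=K_+R+(R-2-2K_+)\ge K_+R+1,
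\]
no $K_++1$ plus intervals are pairwise disjoint.

For closed intervals on a line, the smallest number of points that stab all of them equals the largest number of pairwise disjoint ones. So at most $K_+$ points stab all plus intervals, and we label these points $+$. Symmetrically, at most $K_-$ points labeled $-$ stab all minus intervals. Read all labels from left to right, breaking ties arbitrarily. Each input string has disjoint intervals in the right order, and each of them contains a point with the right label. So the labels form a common supersequence within budget.
\end{proof}

Suppose that there is no common supersequence within budget, and let $z$ be any trajectory. By Lemma~\ref{lem:turns}, at every site $c$ some base curve $b_c$ is avoided by all members of $\X_z$. By Lemma~\ref{lem:sample}, $\X_z$ is then at most a fraction $2m/t\le1-\rho$ of $\X$. All other entities are at distance at least $2\rho$ from $z$, so $D_1(z)\ge2\rho^2$. Together with Lemma~\ref{lem:fyes} and $\dF\le\ddF$, this gives a gap of $2\rho^2$ for both distances. We can take $\rho$ as close to $1$ as we like, and conclude:

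\begin{theorem}\label{thm:frechet}
Fix $\eps>0$ and $q\in[1,\infty]$. Given trajectories in $\R^2$, no polynomial-time algorithm approximates a central trajectory under the discrete or the continuous Fr\'echet distance within a factor $2-\eps$, unless $\mathrm{P}=\mathrm{NP}$. The factor $2$ is attained by the best input trajectory.
\end{theorem}

\section{Extensions}\label{sec:ext}

We close with some variations of the problem.

\paragraph{Bounding the number of vertices.}
A representative is more useful if it is simple, so we may allow it at most $\ell$ vertices, with $\ell$ part of the input. A natural algorithm replaces each input trajectory by the closest trajectory with at most $\ell$ vertices, and returns the best result~\cite{center}. This is a $3$-approximation. Indeed, if $\psi\in\X$ is closest to the optimum $z$, then the simplification of $\psi$ is within distance $2\,\mathrm{dist}(\psi,z)$ of $z$. For $\ddF$ the simplifications can be computed to any fixed precision, by dynamic programming over smallest enclosing balls. We show that the factor $3$ cannot be improved in general.

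\begin{theorem}\label{thm:three}
Fix $\eps>0$ and $q\in[1,\infty]$, and let $d$ and $\ell$ be part of the input. No polynomial-time algorithm approximates a central trajectory with at most $\ell$ vertices in $\R^d$, under the discrete or the continuous Fr\'echet distance, within a factor $3-\eps$, unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

\begin{proof}
Fix a small $\gamma>0$. Apply Lemma~\ref{lem:gap} with a constant $k$ such that $1.01^k\ge2(72/\gamma^2)^2$ and $2^{-k}\le\gamma$. Let $d$ be the number of letters, and associate with letter $a$ the standard basis vector $e_a$. Let $H=(e_1,\dots,e_d)^A$. Each string $y=y_1\cdots y_L$ in $S$ gives the trajectory
\[
H,\ 3e_{y_1},\ H,\ \dots,\ H,\ 3e_{y_L},\ H,
\]
and we set $\ell=2A+1$. If $w$ is a common supersequence of length $A$, then $(0,2e_{w_1},0,\dots,2e_{w_A},0)$ is within discrete Fr\'echet distance $1$ of all these trajectories. This is Observation~\ref{obs:blocks}, with shapes that consist of a single vector.

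Now suppose that $\varphi$ is not satisfiable, and let $z$ have at most $\ell$ vertices. We regard a single point as one degenerate edge. For an edge $f$ of $z$, let $\Lambda_f$ be the set of letters $a$ such that $f$ has a point within distance $3-\gamma$ of $3e_a$. Such a point has norm at most $6$, and its $a$-th coordinate is at least $\gamma$. Clip $f$ to the ball of radius $6$ around the origin. Then one of the two endpoints also has $a$-th coordinate at least $\gamma$. Each endpoint has at most $36/\gamma^2$ such coordinates, so $|\Lambda_f|\le72/\gamma^2$.

For each edge $f$ in turn, write down the letters of $\Lambda_f$, repeated $|\Lambda_f|$ times. The resulting string $w$ has length at most $2A(72/\gamma^2)^2\le1.01^kA$. If the trajectory of $y$ is at continuous Fr\'echet distance less than $3-\gamma$ from $z$, then its vertices $3e_{y_i}$ are matched to edges of $z$ in order. The letters matched to $f$ are distinct members of $\Lambda_f$, so $w$ contains $y$. By Lemma~\ref{lem:gap}, this happens for at most a fraction $\gamma$ of the strings. The gap is therefore $(3-\gamma)(1-\gamma)$, which tends to $3$ as $\gamma\to0$.
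\end{proof}

\paragraph{Requiring input pieces.}
The central trajectories of~\cite{KLS} stay on the input, and middle curves~\cite{middle} use only input vertices. Restricting the output to input vertices does not make dynamic time warping easier. Every vertex of the trajectory in Lemma~\ref{lem:dtwyes} is an input vertex, while Lemma~\ref{lem:dtwno} holds for all trajectories. So Theorem~\ref{thm:dtw} also applies under this restriction. The same is true if the output must have exactly $\tau$ vertices, as is common when averaging time series. We have $A<\tau$ in our construction, and repeating the initial zero costs nothing.

\paragraph{Remaining gaps.}
For dynamic time warping our bounds are not tight. Theorem~\ref{thm:dtw} reaches $N^{c/\log\log N}$, whereas Observation~\ref{obs:pick} gives $O(N^{1/p})$. We do not prove hardness for a fixed power of $N$, and our super-constant factors need assumptions stronger than $\mathrm{P}\ne\mathrm{NP}$. The reduction to trajectories loses only polynomially, so hardness of supersequences within a fixed power of $N$ would carry over. For the Fr\'echet distance, Theorem~\ref{thm:frechet} is tight in every dimension $d\ge2$, but its winding argument has no analogue on the line. Theorem~\ref{thm:three} needs unbounded dimension, and the best factor for a bounded number of vertices in the plane remains open.

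\end{document}
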